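\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Vor}{Vor}

\title{\textbf{Voronoi Degrees without General Position}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the complex Voronoi degree of an irreducible real variety, with no assumption on its dimension, its singularities or its position. The formula comes from factoring a derivative of the distance polynomial. We use it to characterize the hypersurfaces of maximal Voronoi degree, and to find the degree of the algebraic boundary of the Voronoi cell of a symmetric tensor of rank one.
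\end{abstract}

\section{Introduction}

Let $X\subset\CC^n$ be an irreducible variety of dimension $m\geq1$ and codimension $c\geq1$ whose real points are Zariski dense. The \emph{Voronoi cell} of a smooth real point $y\in X$ is
$$\Vor_X(y)\,=\,\bigl\{\,u\in\RR^n:\ \|u-y\|\leq\|u-x\|\ \text{ for all }x\in X\cap\RR^n\,\bigr\}.$$
It is a convex subset of the affine normal space $N_X(y)$. Cifuentes, Ranestad, Sturmfels and Weinstein \cite{CRSW} studied the Zariski closure $\partial_{\rm alg}\!\Vor_X(y)$ of its boundary. They gave degree formulas for curves, smooth surfaces and cones over curves \cite[Theorems 5.1, 5.4, 5.7]{CRSW}, by counting complex spheres that touch $X$ at $y$ and at a second point \cite[Remark 6.1]{CRSW}. These formulas require $X$ to be in general position. That hypothesis fails for the parabola, for the twisted cubic, and for many varieties that come with a natural metric.

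In this paper we carry out the count for every $X$. We write $\|x\|^2=x\cdot x$ also for complex vectors. Consider the points $u\in N_X(y)_\CC$ such that the sphere with center $u$ through $y$ is tangent to $X$ at a smooth point $x$ with $\|x-y\|^2\neq0$. For real $x$ this inequality just says $x\neq y$. The \emph{Voronoi hypersurface} $\cV_y$ is the codimension one part of the Zariski closure of this set. Its degree for general $y$ is the \emph{(complex) Voronoi degree} $\delta(X)$.

For general $y$, the boundary of $\Vor_X(y)$ lies in $\cV_y$, apart from walls caused by real singular points of $X$. See Proposition~\ref{prop:real}. As with the count in \cite{CRSW}, some components of $\cV_y$ may fail to bound the real cell.

The spheres tangent to $X$ form a hypersurface in the space of all spheres. Let $D(X)$ be its degree. Our main result, Theorem~\ref{thm:main}, determines $D(X)-\delta(X)$ and gives the equation of $\cV_y$. For instance, if $X$ is any hypersurface that is not covered by lines or circles, then
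$$\delta(X)\,=\,D(X)-3m-1.$$
There is no correction term for the singularities of $X$ or for its behavior at infinity.

\begin{example}[Parabola]
Let $X=\{x_2=x_1^2\}$. The circle $\|x\|^2-2u\cdot x+w=0$ is tangent to $X$ when the discriminant $\Delta$ of $\tau^4+(1-2u_2)\tau^2-2u_1\tau+w$ vanishes. Hence $D(X)=5$. The circles tangent at $y=(1,1)$ have their centers on the line $u_1+2u_2=3$. On this family, $\partial\Delta/\partial w$ is a constant multiple of $(u_1+4)^3u_1$. The triple root is the center of curvature. The simple root is the endpoint $(0,\frac32)$ of the Voronoi cell.
\end{example}

\begin{example}[Binary cubics]
Let $X$ be the surface of cubes of linear forms in $z_1,z_2$, with the Frobenius norm. The normal plane at $y=z_1^3$ consists of the cubics $z_1^3+3az_1z_2^2+bz_2^3$. The Voronoi cell is bounded by the loop of the curve $b^2=(1+a)^2(1-2a)$. For forms of degree $d\geq3$ in $r$ variables, we shall find that the boundary has degree $2r(d-1)^{r-1}-3r+1$.
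\end{example}

The results of \cite{CRSW}, which are also presented in \cite{BKS}, are the closest earlier work. We borrow several other ideas. Lifting to a quadric is classical in sphere geometry \cite{Ce}. Brown \cite{Br} applied it to Voronoi diagrams, and Brandt and Weinstein \cite{BW} used it for varieties. The polynomial that we differentiate is the offset polynomial of Horobe\c{t} and Weinstein \cite{HW}, called the ED polynomial by Ottaviani and Sodomaco \cite{OS}. Its discriminant vanishes on the focal locus and the bisector locus \cite{HW}. For the ellipse, Salmon noticed that the evolute occurs there with exponent three; see \cite[Section 2]{OS}. The division of the singular locus of a dual variety into nodes and cusps is surveyed in \cite{Te}. That a curvature sphere can only have a round contact manifold is familiar from Dupin geometry \cite{Ce}.

The paper has five further sections. Section~\ref{s:2} introduces the polynomial to be factored. Section~\ref{s:3} states our formulas and illustrates them. The main theorem is proved in Section~\ref{s:4}. In Section~\ref{s:5} we find the exact range of validity of the hypersurface formula conjectured in \cite{CRSW}. Section~\ref{s:6} treats cones and tensors.

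\section{Computing with Spheres}\label{s:2}

Give $W=\CC\times\CC^n\times\CC$ the symmetric bilinear form
$$\langle(t,u,w),(t',u',w')\rangle\,=\,tw'+t'w-2u\cdot u'.$$
Its real signature is $(1,n+1)$. Let $Q\subset\PP(W)$ be its quadric. A point $x\in\CC^n$ lifts to $\hat x=(1,x,\|x\|^2)$ on $Q$, and $\langle\hat x,\hat y\rangle=\|x-y\|^2$. A vector $s=(t,u,w)$ represents the \emph{sphere}
$$\langle s,\hat x\rangle\,=\,t\|x\|^2-2u\cdot x+w\,=\,0.$$
Hyperplanes are the spheres with $t=0$. Let $\hat X\subset Q$ be the closure of the lift of $X$.

Let $X^\circ$ be the set of smooth points $y\in X$ such that the dot product is nondegenerate on $T_yX$. It contains all smooth real points. The spheres tangent to $X$ at $y$ form a vector space $L_y$ of dimension $c+1$. We use coordinates $(t,v)$ on $L_y$, where $v\perp T_yX$ and
$$s\,=\,t\,\hat y+(0,v,2v\cdot y),\qquad\langle s,\hat x\rangle\,=\,t\|x-y\|^2-2v\cdot(x-y).$$
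The sphere $(1,v)$ has center $y+v$. This identifies $\{t=1\}\subset L_y$ with $N_X(y)_\CC$. The Hessian at $y\in X^\circ$ of the function $\langle s,\hat x\rangle$ on $X$ is $h_s=2(tI-A_v)$, where $A_v$ is the shape operator.

The variety $\cC^\circ=\{(y,s):y\in X^\circ,\ 0\neq s\in L_y\}$ is smooth of dimension $n+1$. Let $\cC$ be its closure in $\hat X\times(W\backslash0)$. The projection $\pi:\cC\to W\backslash0$ is proper, and its image $X^*$ is the punctured cone over the dual variety of $\hat X$. If $(p,s)\in\cC$ then $p$ is a \emph{contact point} of $s$. We use the same letter for $p$ and for a vector representing it. Since $\hat y\in L_y$, taking closures gives
\begin{equation}\label{eq:flow}
(p,s)\in\cC\quad\Longrightarrow\quad(p,s+\lambda p)\in\cC\qquad\text{whenever }s+\lambda p\neq0.
\end{equation}

\begin{lemma}\label{lem:basic}
At $(y,s)\in\cC^\circ$, the differential $d\pi$ has kernel $\ker h_s\times\{0\}$, and its image is the orthogonal complement of $\,\CC\hat y+d\hat y(\ker h_s)$. The variety $X^*$ is a hypersurface. Over its smooth locus, $\pi$ is an isomorphism, and the contact point of $s$ is $(T_sX^*)^\perp$.
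\end{lemma}

\begin{proof}
A vector $(\xi,\dot s)$ is tangent to $\cC^\circ$ if and only if $\langle\dot s,\hat y\rangle=0$ and $\langle\dot s,d\hat y(\eta)\rangle+h_s(\xi,\eta)=0$ for all $\eta\in T_yX$. This gives the kernel and the image. As $h_s$ is nondegenerate for general $t$, the image of $d\pi$ is generically the hyperplane $\hat y^\perp$. So $X^*$ is a hypersurface, and over its smooth locus $\cC$ is the graph of the Gauss map.
\end{proof}

Let $\Delta(t,u,w)$ be the irreducible equation of $X^*$, and set $D(X)=\deg\Delta$. If $X$ is a point then the same definition gives $D(X)=1$. The ED polynomial of \cite{HW,OS} is $P(u,\rho)=\Delta(1,u,\|u\|^2-\rho)$. Thus $D(X)$ is the total degree of $P(u,\|u\|^2-w)$. It is also the class of $\hat X$, so it can be computed from Euler characteristics of linear sections \cite{Er}. We define
$$\varphi_y(t,v)\,:=\,\frac{\partial\Delta}{\partial w}\Big|_{L_y}.$$
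This is a form of degree $D(X)-1$, and $\varphi_y(1,v)=-\frac{\partial P}{\partial\rho}(y+v,\|v\|^2)$. By Lemma~\ref{lem:basic} and continuity, $d\Delta_s$ is a multiple of $\langle\hat y,\cdot\,\rangle$ for all $(y,s)\in\cC^\circ$. Evaluating at $(0,0,1)$, we find
\begin{equation}\label{eq:grad}
d\Delta_s\,=\,\varphi_y(s)\,\langle\hat y,\cdot\,\rangle.
\end{equation}
So the zeros of $\varphi_y$ are the singular points of $X^*$ in $L_y$. They include $\cV_y$ and the zeros of $\det h_s$.

The next result, proved in Section~\ref{s:4}, connects $\cV_y$ with the real cell. Choose irreducible varieties $Z_j\subset{\rm Sing}(X)$ with dense real points such that each real singular point of $X$ is a smooth point of some $Z_j$. Finitely many suffice, by induction on the dimension.

\begin{proposition}\label{prop:real}
For a general real point $y\in X$, the boundary of $\Vor_X(y)$ lies in the union of $\cV_y$ and the hypersurfaces $Z_j^*\cap N_X(y)_\CC$. For every smooth real point $y$, it lies in a real hypersurface in $N_X(y)$ of degree at most $\delta(X)+\sum_jD(Z_j)$.
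\end{proposition}

\section{Formulas for Arbitrary Varieties}\label{s:3}

Fix a general real point $y\in X$ and a general real normal vector $v$. The distinct eigenvalues $\kappa_1(v),\ldots,\kappa_\ell(v)$ of $A_v$ are the \emph{principal curvatures}, and $s_i=(\kappa_i,v)\in L_y$ are the \emph{curvature spheres}. We call $\kappa_i$ \emph{ordinary} if $y$ is an isolated contact point of $s_i$. Otherwise $\kappa_i$ is a \emph{channel curvature}, and we write $\mu_i$ for the multiplicity of $X^*$ at $s_i$. The \emph{weight} of $\kappa_i$ is
$$\omega_i\,=\,\begin{cases}3&\text{if $\kappa_i$ is ordinary},\\ \mu_i-2&\text{if $\kappa_i$ is a channel curvature and $\kappa_i\neq0$},\\ \mu_i-1&\text{if $\kappa_i$ is a channel curvature and $\kappa_i=0$}.\end{cases}$$
Let $K_y(v)$ be the greatest common divisor of the coefficients of $\varphi_y$ as a polynomial in $t$, and set $\iota(X)=\deg K_y$. We shall see that this factor comes from contact points $p\neq\hat y$ with $\langle p,\hat y\rangle=0$. Such points are never real. Finally, let $V_y(t,v)$ be the homogenized reduced equation of $\cV_y$. The following is our main result.

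\begin{theorem}\label{thm:main}
Let $X$ be any irreducible variety with Zariski dense real points and $0<\dim X<n$. For general $y\in X$ we have, up to a nonzero constant,
$$\varphi_y(t,v)\,=\,V_y(t,v)\cdot K_y(v)\cdot\prod_{i=1}^\ell\bigl(t-\kappa_i(v)\bigr)^{\omega_i}.$$
In particular, the Voronoi degree equals
$$\delta(X)\,=\,D(X)-1-\iota(X)-(\omega_1+\cdots+\omega_\ell).$$
The terms in this formula have the following properties.
\begin{itemize}
\item[(a)] Every ordinary curvature is a simple eigenvalue of $A_v$.
\item[(b)] If $\kappa_i$ is a channel curvature of multiplicity $k$, then the contact locus of $s_i$ is the closure of the lift of a real $k$-sphere or $k$-plane in $X$. If $\hat X$ is smooth along it, then $\mu_i=2$.
\item[(c)] We have $\iota(X)=0$ if $X$ is a hypersurface. The same holds in any codimension if $y$ is the only contact point of the sphere $\hat y$ of radius zero.
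\end{itemize}
\end{theorem}

The proof is given in the next section. Parts (a) and (b) imply:

\begin{corollary}\label{cor:nocircle}
If $X$ contains no real line or circle through a general real point, then
$$\delta(X)\,=\,D(X)-3m-1-\iota(X).$$
\end{corollary}

For curves, the Riemann--Hurwitz formula for a general pencil of spheres computes $D(X)$.

\begin{corollary}
Let $X$ be a curve of geometric genus $g$ that is not a line or a circle. Let $\hat d=\deg\hat X$, and let $\beta$ be the sum of $\,{\rm mult}(b)-1$ over all branches $b$ of $\hat X$. Then
$$\delta(X)\,=\,2\hat d+2g-6-\beta-\iota(X).$$
\end{corollary}

When $\hat d=2\deg X$ and $\beta=\iota(X)=0$, this is the formula in \cite[Theorem 5.1]{CRSW}.

\begin{example}
The cuspidal cubic lifts to $(1,\tau^2,\tau^3,\tau^4+\tau^6)$. Its branches at $\tau=0$ and $\tau=\infty$ have multiplicities $2$ and $3$. Hence $\delta(X)=12-6-3=3$. The cusp contributes one more point in Proposition~\ref{prop:real}. This accounts for the four points in \cite[Example 2.3]{CRSW}.

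The twisted cubic $(\tau,\tau^2,\tau^3)$ has $\hat d=6$ and $\beta=2$. The nonzero roots of $\tau^2+\tau^4+\tau^6$ are simple, so the condition in (c) holds near the origin. We get $\delta(X)=4$, the value observed at the origin in \cite[Example 4.2]{CRSW}. The general position formula would give $6$.
\end{example}

The next two examples show that neither $\mu_i$ nor $\iota(X)$ can be removed from the theorem.

\begin{example}
Let $X\subset\RR^3$ be the cylinder over the ellipse $x_1^2+4x_2^2=4$. It has the same Voronoi degree $2$ and the same ED polynomial as the ellipse. That polynomial has degree $8$ when $\rho$ has weight two, and it contains $\rho^4$; see \cite[Section 2]{HW}. Hence $D(X)=8$. One curvature is ordinary, so the curvature zero has weight $8-1-3-2=2$. Its multiplicity $\mu_i$ is $3$.
\end{example}

\begin{example}
The trefoil $x(\theta)=(2\cos2\theta,2\sin2\theta,\cos3\theta,\sin3\theta)$ satisfies
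$$\|x(\theta_0+\theta)-x(\theta_0)\|^2\,=\,2(1-\cos\theta)(2\cos\theta+3)^2.$$
Let $y=x(\theta_0)$ and $x=x(\theta_0+\theta)$ with $\cos\theta=-\frac32$. Then $\hat x$, $\hat y$ and the sphere containing $X$ span a hyperplane in $L_y$, all of whose members are tangent at $x$. Its equation divides $\varphi_y$ and does not involve $t$. Thus $\iota(X)>0$.
\end{example}

We now turn to hypersurfaces of degree $d$. Let $H_\infty\subset\PP^n$ be the hyperplane at infinity, and let $Q_\infty\subset H_\infty$ be the quadric $\|x\|^2=0$. We call a hypersurface \emph{transversal} if its homogenized equation defines a smooth divisor in each of $\PP^n$, $H_\infty$ and $Q_\infty$. For $n=2$ the last condition means that it misses $Q_\infty$.

\begin{theorem}\label{thm:hyper}
Every irreducible hypersurface $X$ of degree $d\geq3$ with dense real points satisfies
$$\delta(X)\,\leq\,(d-1)^n+3(d-1)^{n-1}+\tfrac{4}{d-2}\bigl((d-1)^{n-1}-1\bigr)-3n.$$
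Equality holds if and only if $X$ is transversal.
\end{theorem}

The right hand side is the value predicted for generic $X$ in \cite[Conjecture 2.5]{CRSW}, and proved there for $n\leq3$. Theorem~\ref{thm:hyper} says exactly which hypersurfaces attain it. The restriction $d\geq3$ is needed, since general quadrics and general quadric cones have the same Voronoi degree \cite[Tables 1 and 2]{CRSW}.

Our last formula is a tensor analogue of the results on matrices in \cite[Section 3]{CRSW}. Here the complex count agrees with the degree of the actual boundary.

\begin{theorem}\label{thm:tensors}
Let $X$ be the variety of tensors of rank at most one in ${\rm Sym}^d\,\RR^r$, with the Frobenius norm, where $d\geq3$ and $r\geq2$. For every nonzero real $y\in X$ we have $\partial_{\rm alg}\!\Vor_X(y)=\cV_y$. This hypersurface has degree $\,2r(d-1)^{r-1}-3r+1$.
\end{theorem}

\section{Singularities of the Dual Hypersurface}\label{s:4}

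We prove Theorem~\ref{thm:main} by finding the divisor of the function $\varphi(y,s)=\varphi_y(s)$ on $\cC^\circ$. We begin with a standard property of conormal varieties. It applies to all contact points, including those that are singular or at infinity.

\begin{lemma}\label{lem:contact}
Let $s$ be a general point of an irreducible subvariety $\Sigma\subset X^*$. Then every contact point of $s$ is orthogonal to $T_s\Sigma$.
\end{lemma}

\begin{proof}
Let $\cC'\to\cC$ be a resolution of singularities. The $1$-form $\langle p,ds\rangle$ is defined locally on $\cC'$ up to a unit. It vanishes on a dense set by Lemma~\ref{lem:basic}, so it vanishes identically. Partition the preimage of $\Sigma$ in $\cC'$ into finitely many smooth varieties. By generic smoothness, each of them maps submersively to $\Sigma$ at all of its points above $s$. Restricting the form to these pieces gives the claim.
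\end{proof}

Let $E$ be an irreducible component of $\{\varphi=0\}\subset\cC^\circ$ that dominates $X$, and let $a_E$ be the order of $\varphi$ along $E$. For general $y$, the divisor of $\varphi_y$ is $\sum_Ea_EE_y$. The fibers $E_y\subset L_y$ are reduced and have no common components. A general point of any component of $E_y$ is general in $E$.

Let $(y,s)$ be a general point of $E$. Let $\Sigma$ be the closure of $\pi(E)$, and let $k$ be the dimension of the general fiber of $E\to\Sigma$. Then $\dim\Sigma=n-k$, so
$$\Lambda_s\,:=\,(T_s\Sigma)^\perp$$
has dimension $k+2$. By Lemma~\ref{lem:contact}, all contact points of $s$ lie in $\PP(\Lambda_s)\cap Q$. We call $E$ \emph{focal} if $\det h_s$ vanishes on it. We call $E$ \emph{conical} if the equation of $E_y$ does not involve $t$.

\begin{lemma}\label{lem:node}
If $E$ is not focal, then exactly one of the following holds.
\begin{itemize}
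\item[(i)] $E$ is conical. The space $\Lambda_s$ is totally isotropic, and $s$ has a contact point besides $y$.
\item[(ii)] $E$ is not conical, $a_E=1$, and $t\neq0$. The sphere $s$ has exactly one contact point $x$ besides $y$. This point lies in $X^\circ$, its Hessian is nondegenerate, and $\|x-y\|^2\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\pi$ is an immersion at $(y,s)$. Hence $k=0$, and we obtain a smooth branch $\{b_y=0\}$ of $X^*$ at $s$ with tangent space $\hat y^\perp$. Since $X^*$ is singular at $s$ and $\pi$ is proper, there is a second contact point $p$. Thus $\Lambda_s$ is spanned by the isotropic vectors $\hat y$ and $p$.

Suppose that $\langle p,\hat y\rangle=0$. Then $\Lambda_s$ is totally isotropic, so $\hat y\in\Lambda_s^\perp=d\pi(T_{(y,s)}E)$. The vector $\partial/\partial t$ along $L_y$ maps to $\hat y$, and $d\pi$ is injective. Hence $\partial/\partial t$ is tangent to $E_y$ at its general points. The reduced equation of $E_y$ therefore divides its own $t$-derivative, which must be zero. This is case (i).

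Suppose now that $\langle p,\hat y\rangle\neq0$. Then neither $\hat y$ nor $p$ lies in $T_s\Sigma$. In particular $E$ is not conical. The line $\PP(\Lambda_s)$ meets $Q$ only in $\hat y$ and $p$. So the second contact point is a holomorphic function $p(s')$ of $s'\in\Sigma$ near $s$. By \eqref{eq:flow}, we have a map
$$(s',\lambda)\ \mapsto\ \bigl(p(s'),\,s'+\lambda p(s')\bigr)\ \in\ \cC.$$
Its composition with $\pi$ has rank $n+1$ at $(s,0)$, because $p\notin T_s\Sigma$. Hence its image is Zariski dense in $\cC$, and the points $p(s')$ are Zariski dense in $\hat X$. As $s$ is general, we conclude that $p=\hat x$ with $x\in X^\circ$. This is the reason why singular points and points at infinity do not contribute.

The same rank computation shows that $\pi$ is an immersion at $(x,s)$. So the Hessian at $x$ is nondegenerate, and we get a smooth branch $\{b_x=0\}$ with tangent space $\hat x^\perp$. Up to a unit, $\Delta=b_xb_y$ near $s$. Since $b_y$ vanishes on $L_y$, equation \eqref{eq:grad} shows that $\varphi_y$ is a unit times $b_x|_{L_y}$. The $t$-derivative of $b_x$ at $s$ is a nonzero multiple of $\langle\hat x,\hat y\rangle$. Hence $a_E=1$.

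If $t=0$ on $E$, then $E=\{t=0\}$, so $s$ is a general tangent hyperplane of $X$. By biduality \cite{Te}, its contact locus on the closure of $X$ in $\PP^n$ is a linear space. That space contains the line through $x$ and $y$. This contradicts the nondegeneracy of $h_s$.
\end{proof}

For the focal components we use the real structure. Every component of $\{\det h_s=0\}$ lies in $\{\varphi=0\}$. Since $\det(tI-A_v)$ is monic in $t$, each component maps with finite fibers onto the normal bundle $\{(y,v):v\neq0\}$. All points above a real pair $(y,v)$ are real, because $A_v$ is then real symmetric. Hence the real points of a focal component $E$ are Zariski dense. We may thus take the general point $(y,s)$ to be real. Then $\Lambda_s$ is defined over $\RR$.

\begin{lemma}\label{lem:cusp}
Let $E$ be focal with $k=0$. Then $t$ is a simple eigenvalue of $A_v$, the only contact point of $s$ is $y$, the function $\langle s,\hat x\rangle$ on $X$ has an $A_2$ singularity at $y$, and $a_E=3$.
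\end{lemma}

\begin{proof}
The image of $d\pi$ has dimension at most $n$ and contains $T_s\Sigma$, so the two are equal. By Lemma~\ref{lem:basic}, the kernel of $h_s$ is spanned by one real vector $e$, and $\Lambda_s$ is spanned by $\hat y$ and $d\hat y(e)$. These vectors are orthogonal, and $\langle d\hat y(e),d\hat y(e)\rangle=-2\|e\|^2\neq0$. Hence $\PP(\Lambda_s)\cap Q=\{\hat y\}$.

As $A_v$ is diagonalizable, $t$ is a simple eigenvalue. So $\det h_s$ is a reduced local equation of $E$. The kernel vector $(e,0)$ of $d\pi$ is not tangent to $E$, since $E\to\Sigma$ is \'etale at $(y,s)$. Thus $\det h_s$ has nonzero derivative along $(e,0)$. By the splitting lemma, there are local coordinates on $X$ with $\langle s,\hat x\rangle=\gamma(z_1)+z_2^2+\cdots+z_m^2$ and $\gamma=O(z_1^3)$. The derivative in question is proportional to $\gamma'''(0)$. So the singularity has type $A_2$.

By the versality theorem \cite{AGV}, in coordinates that depend on $s'\in W$ near $s$ we have
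$$\langle s',\hat x\rangle\,=\,z_1^3+a(s')z_1+b(s')+z_2^2+\cdots+z_m^2.$$
The differentials $da$ and $db$ are independent, because our family contains all affine-linear functions of $x$. Since $y$ is the only contact point, $\Delta$ is a unit times $4a^3+27b^2$. The variety $\cC^\circ$ is given by $a=-3z_1^2$, $b=2z_1^3$ and $z_2=\cdots=z_m=0$. On it, $z_1$ is a reduced equation of $E$, and
$$12a^2\,da+54b\,db\,=\,108\,z_1^3\,(z_1\,da+db)$$
as linear forms on $W$. Now \eqref{eq:grad} gives $a_E=3$.
\end{proof}

\begin{lemma}\label{lem:channel}
Let $E$ be focal with $k\geq1$, and let $\mu$ be the multiplicity of $X^*$ at $s$. Then $\Lambda_s$ has signature $(1,k+1)$, and the contact locus of $s$ is the smooth quadric $S_s=\PP(\Lambda_s)\cap Q$. The Hessian $h_s$ has corank $k$, and $a_E=\mu-1$. If $\hat X$ is smooth along $S_s$ then $\mu=2$.
\end{lemma}

\begin{proof}
The fiber of $E\to\Sigma$ is smooth of dimension $k\geq1$ at the real point $y$, so it has other real points. Thus $\Lambda_s$ contains two real isotropic lines. They span a plane of signature $(1,1)$, whose orthogonal complement is negative definite. This gives the signature of $\Lambda_s$. So $S_s$ is an irreducible quadric of dimension $k$. It contains the contact locus, hence equals it. Since $\hat y\notin\Lambda_s^\perp=T_s\Sigma$, the line $\lambda\mapsto(y,s+\lambda\hat y)$ is transversal to $E$, and $d\pi$ has rank $n-k+1$. So $h_s$ has corank $k$.

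We have $W=T_s\Sigma\oplus\Lambda_s$. Hence each point near $s$ is uniquely a sum $s'+z$, with $s'\in\Sigma$ near $s$ and $z\in\Lambda_{s'}$ small. Set $b(s'+z)=\langle z,z\rangle$. The germ $B=\{b=0\}$ is irreducible of multiplicity two, and it lies in $X^*$ by \eqref{eq:flow}. Indeed, $\cC$ contains the $(n+1)$-dimensional manifold of pairs $(p,s'+\lambda p)$ with $p\in S_{s'}$ and $\lambda$ small. Where $\cC$ is smooth, it agrees locally with this manifold. Therefore:
\begin{equation}\label{eq:branch}
\text{if $\hat X$ is smooth at $p\in S_s$, then $\pi$ maps a neighborhood of $(p,s)$ into $B$.}
\end{equation}
Since $\pi$ is proper, this proves the last assertion of the lemma.

Write $\Delta=bg$. Then $g$ is reduced and prime to $b$. As $s$ is general, $g$ has order $\mu-2$ at all nearby points of $\Sigma$. So its initial form $g_0$ at $s$ is a polynomial in $z\in\Lambda_s$ alone. We claim that $g_0$ does not vanish identically on $S_s$.

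We use the following fact from \cite[Section 2.1]{LT}: for a reduced hypersurface germ, every hyperplane tangent to the reduced tangent cone is a limit of tangent hyperplanes at smooth points of the germ. If the claim fails, then $\{\langle z,z\rangle=0\}$ is a component of the tangent cone of $\{g=0\}$. Its tangent hyperplanes are the $p^\perp$ with $p\in S_s$. The set of limits is closed, so it contains $\hat y^\perp$. Hence there are smooth points $s_j\to s$ of $X^*$, outside $B$, whose contact points converge to $\hat y$. This contradicts \eqref{eq:branch}.

Since $y$ is general in $S_s$, it follows that $g(s+\lambda\hat y)$ has order $\mu-2$ in $\lambda$. Along this line we have $d\Delta=g\,db$, and $db$ has order one. Thus $a_E=\mu-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each component of $\cV_y$ is a component of some $E_y$. We go through the four types of $E$.

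In case (i) of Lemma~\ref{lem:node}, all contact points are orthogonal to $\hat y$, so $E_y$ contributes nothing to $\cV_y$. No other type gives a factor that is free of $t$. So these components, with their multiplicities, make up $K_y$. In case (ii), the equation of $E_y$ divides $V_y$, and it occurs once in $\varphi_y$.

For focal $E$, the reduced equation of $E_y$ is the product of $t-\kappa_i(v)$ over the curvatures that belong to $E$. Ordinary curvatures are those with $k=0$. By Lemma~\ref{lem:cusp}, their factors occur three times in $\varphi_y$ and not in $V_y$. By Lemma~\ref{lem:channel}, the factor of a channel curvature occurs $\mu_i-1$ times in $\varphi_y$. A general point of $S_s$ lies over $X^\circ$ and is not orthogonal to $\hat y$. So this factor occurs once in $V_y$, unless it is the equation $t$ of the hyperplane at infinity. This proves the factorization and the degree formula.

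Parts (a) and (b) are contained in Lemmas~\ref{lem:cusp} and~\ref{lem:channel}. For (c), suppose that some $E$ is conical. If $c=1$ then $E_y=\{v=0\}$, so $\Sigma$ is the cone over $\hat X$ and $\Lambda_s=L_y$. This is not totally isotropic, a contradiction. For any $c$, we have $\varphi_y(1,0)=0$, so $\hat y$ is a singular point of $X^*$. As $\pi$ is proper and is an immersion at $(y,\hat y)$, the sphere $\hat y$ has a second contact point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Call a real pair $(y,v)$ \emph{stable} if $y$ is the only nearest point to $y+v$ and $I-A_v$ is positive definite. This is an open condition on the normal bundle, and it holds for $v=0$. So $y$ is interior to its cell, and the boundary is empty or has pure dimension $c-1$. For the first claim we may thus ignore subsets of codimension two in $N_X(y)$.

A boundary point is not stable, so it is focal or it has a second nearest point $x$. General points of ordinary focal components do not lie in the cell, since an $A_2$ singularity is not a local minimum. The other focal components lie in $\cV_y$. If $x$ is smooth then we are in $\cV_y$, up to codimension two. If $x$ is singular then the sphere is tangent to some $Z_j$. Finally, $Z_j^*$ does not contain a general $L_y$. Otherwise $Z_j^*=X^*$, and then $Z_j=X$ by Lemma~\ref{lem:basic}.

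Now let $y$ be any smooth real point, and take general real points $y_j\to y$. The normalized equations of the hypersurfaces just found have a subsequence that converges to a nonzero polynomial $R$ on $N_X(y)$. Let $y+v$ be a boundary point and $0<\epsilon<1$. Then $(y,(1-\epsilon)v)$ is stable, and $y+(1+\epsilon)v$ is outside the cell. Both conditions are open. So $y+v$ is a limit of boundary points of the cells at $y_j$, and $R(y+v)=0$.
\end{proof}

\section{Deforming a Hypersurface}\label{s:5}

In this section $X=V(f)$ has degree $d\geq3$. We write $f_j$ for the homogeneous parts of $f$, and $F(t,u)$ for its homogenization. The bound in Theorem~\ref{thm:hyper} equals $\delta_0=D_0-3n+2$, where
$$D_0\,=\,2d\sum_{i=0}^{n-1}(d-1)^i\,-\,(d-1)^n-(d-1)^{n-1}.$$

\begin{lemma}\label{lem:class}
We have $D(X)\leq D_0$, with equality if and only if $X$ is transversal.
\end{lemma}

\begin{proof}
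For any complex $f$, let $D(f)$ count the nondegenerate critical points of the ratio of two general spheres on $\{f=0,\,df\neq0\}$. This extends $D(X)$. It is lower semicontinuous, because nondegenerate critical points persist under perturbation.

Let $Y_f=Q\cap\{F(t,u)=0\}$, and suppose that it has isolated singularities. The Teissier--Pl\"ucker formula for complete intersections \cite{Kl} states that the class of $Y_f$ is
$$2d\sum_{i=0}^{n-1}(d-1)^i\,-\sum_{p\in{\rm Sing}\,Y_f}(M_p+M'_p).$$
Here $M_p$ is the Milnor number, and $M'_p$ is that of a general hyperplane section through $p$. The class is at least $D(f)$, with equality if $Y_f$ has no component in $\{t=0\}$.

The singular points of $Y_f$ with $t\neq0$ are those of $V(f)$. A point $(0:u:w)\in Y_f$ with $u\neq0$ is singular if and only if $\nabla f_d(u)=-2\lambda u$ and $f_{d-1}(u)=\lambda w$ for some $\lambda$. At $p=(0:0:1)$, the local equation $F(\|u\|^2,u)$ has initial form $f_d$. Hence $M_p\geq(d-1)^n$ and $M'_p\geq(d-1)^{n-1}$, with equality in both if and only if $f_d$ defines a smooth divisor in $H_\infty$. If $f$ is transversal then $p$ is the only singular point, and $D(f)=D_0$.

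If $f$ is not transversal, then the restriction of $F$ to one of $\PP^n$, $H_\infty$, $Q_\infty$ is singular at some point $a$. By semicontinuity, we may take $a$ general in that variety and $F$ general subject to this condition. By Bertini's Theorem, all three divisors are then smooth away from $a$. In the first case $a$ is an affine point, so $Y_f$ has exactly one singular point besides $p$. In the third case $\nabla f_d(a)\neq0$, and again $Y_f$ has exactly one singular point besides $p$. In the second case $p$ is the only singular point, but $M_p>(d-1)^n$. In all cases $D(f)<D_0$.
\end{proof}

\begin{lemma}\label{lem:nochannel}
If $F$ defines a smooth divisor in $Q_\infty$, then $X$ has no nonzero channel curvature. If $X$ is transversal, then it has no channel curvature.
\end{lemma}

\begin{proof}
A nonzero channel curvature gives a real sphere of positive radius that is tangent to $X$ along a circle. Its closure in $\PP^n$ is a smooth quadric containing $Q_\infty$. The restriction of $F$ to this quadric is singular along the circle. So $F|_{Q_\infty}$ is singular at the two points where the circle meets $Q_\infty$. A zero channel curvature gives a hyperplane that is tangent along a line. This cannot happen on a smooth projective hypersurface of degree at least two, as its Gauss map is finite.
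\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
If $X$ has no channel curvature then $\delta(X)=D(X)-3n+2$. By the two lemmas, it remains to show that $\delta(X)<\delta_0$ when $X$ has a channel curvature. In that case $n\geq3$, since $X$ contains a line or a circle.

For a smooth point $y$ of any hypersurface $V(f)$, set
$$v=\nabla f(y)\qquad\text{and}\qquad\psi(x)=\frac{2v\cdot(x-y)}{\|x-y\|^2}.$$
This is a linear function composed with an inversion, so $d\psi$ is nowhere zero. A critical point of $\psi|_{V(f)}$ with value $t$ is a contact point of the sphere $(t,v)$, and the two Hessians are proportional. Let $N(f,y)$ count the nondegenerate critical points on $\{f=0,\ df\neq0,\ \|x-y\|^2\neq0\}$. By Section~\ref{s:4}, for general $y\in X$ we have
$$\delta(X)\,=\,N(f,y)+\nu,$$
where $\nu$ is the number of nonzero channel curvatures. In particular $N(f,y)=\delta_0$ for real transversal $f$ and general real $y$. By semicontinuity, $N(f,y)\leq\delta_0$ for all real pairs $(f,y)$. It thus suffices to find a real perturbation of our $f$ that increases $N$ by at least $\nu+1$.

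Fix a general real $y$. Fix one channel sphere at $y$ and a smooth real contact point $x_1\neq y$ of it. Let $G$ be the space of polynomials $g$ of degree at most $d$ that vanish to order two at $y$ and at $x_1$. Replacing $f$ by $f+\epsilon g$ does not change $\psi$, and $x_1$ remains a critical point. We use the following source of cubics. Let $a_0,\ldots,a_j$ be affinely independent, and let $q$ be a quadratic form in $x-a_0$ that vanishes at $a_1,\ldots,a_j$. Let $l$ be an affine-linear function that is $1$ at $a_0$ and $0$ at the other $a_i$. Then $ql$ vanishes to order two at all $a_i$, and its quadratic part at $a_0$ is $q$.

First take $(a_0,a_1)=(x_1,y)$. Since $\dim T_{x_1}X\geq2$, we can choose $q$ nondegenerate on $T_{x_1}X$. Hence a general $g\in G$ has a nondegenerate Hessian on $T_{x_1}X$. The perturbation changes the Hessian of $\psi$ at $x_1$ by a nonzero constant times $\epsilon$ times this form. So $x_1$, which was a degenerate critical point, is nondegenerate for small $\epsilon\neq0$.

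Next let $S$ be the contact locus of a nonzero channel curvature. By Lemma~\ref{lem:channel}, it has a dense open subset $S'\subset X^\circ\backslash\{x_1\}$ along which $\psi|_X$ is defined and is Morse--Bott. On $S'$ we have $d\psi=\lambda\,df$ for a nowhere vanishing regular function $\lambda$. In local coordinates, the restriction of $\psi$ to $V(f+\epsilon g)$ is $\psi|_X+\epsilon\psi_1+O(\epsilon^2)$, where $\psi_1=-\lambda g$ on $S'$. Eliminate the variables normal to $S'$ by the implicit function theorem, subtract the critical value, and divide by $\epsilon$. We see that each nondegenerate critical point of $\lambda g$ on $S'$ is a limit of nondegenerate critical points of $\psi$ on $V(f+\epsilon g)$.

We claim that such a point exists for general $g\in G$. The condition on $g$ is constructible and is open in the Euclidean topology, so one example suffices. Take a general point $x'$ of the round sphere $S$. Then $x',y,x_1$ are affinely independent, and neither $y-x'$ nor $x_1-x'$ lies in $T_{x'}S$. So any quadratic form on $T_{x'}S$ extends to a form $q$ that vanishes on these two vectors. We start with a nondegenerate one. Then $g=ql$ lies in $G$, and $x'$ is a nondegenerate critical point of $\lambda g$ on $S'$.

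For general real $g\in G$ and small real $\epsilon\neq0$, we have found $N(f,y)+1+\nu$ nondegenerate critical points. They are distinct because their limits are. Hence $\delta(X)+1\leq\delta_0$.
\end{proof}

\section{Cones and Rank One Tensors}\label{s:6}

Suppose that $\xi$ lies in the Lie algebra of a group of linear maps preserving $\hat X$. Then $\langle\xi p,s\rangle=0$ holds on $\cC^\circ$, and hence on $\cC$. If $X$ is a cone, then $\hat X$ is preserved by the scalings $(t,u,w)\mapsto(\lambda t,u,w/\lambda)$. So each contact point $(t',x,w')$ of a sphere $(t,u,w)$ satisfies
\begin{equation}\label{eq:scale}
tw'\,=\,t'w.
\end{equation}

\begin{lemma}\label{lem:cone}
Let $X$ be the cone over a projective variety whose dual is a hypersurface. Then zero is a channel curvature with $k=1$ and weight $1$.
\end{lemma}

\begin{proof}
A general tangent hyperplane $s=(0,u,0)$ touches $X^\circ$ exactly along one ruling $\CC y$. So $k=1$, and $S_s$ is the conic that lifts this ruling. If $\mu>2$, then there are smooth points $(t_j,u_j,w_j)\to s$ of $X^*$, with $t_jw_j\neq0$, outside the branch $B$ from Lemma~\ref{lem:channel}. The scalings are isometries that fix $\Sigma$ pointwise, so they preserve $B$. We may thus assume $t_j=w_j$. By \eqref{eq:scale}, the contact points then accumulate at a point of $S_s$ with $t'=w'$. This is the lift of a unit vector $\pm y/\|y\|$, which is a smooth point of $X$. This contradicts \eqref{eq:branch}.
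\end{proof}

\begin{example}
Let $n\geq3$, and let $X$ be the cone over a smooth hypersurface of degree $d\geq2$ in $H_\infty$ that is transversal to $Q_\infty$. By \cite[Section 4]{OS}, the ED polynomial is monic and weighted homogeneous, so $D(X)$ is twice the ED degree $d\sum_{i=0}^{n-2}(d-1)^i$; see \cite{DHOST}. By the proof of Lemma~\ref{lem:nochannel}, the $n-2$ nonzero curvatures are ordinary. Hence $\delta(X)=2d\sum_{i=0}^{n-2}(d-1)^i-3n+4$. This is the second formula in \cite[Conjecture 2.5]{CRSW}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:tensors}]
We write $z^d$ for the $d$-th tensor power of $z\in\CC^r$, and we identify a tensor $u$ with the form $u(z)=u\cdot z^d$. Similarities of $X$ act transitively on its nonzero real points. So $y=e_1^d$ is general, and it suffices to treat this point. Its normal vectors $v$ are the forms that are singular at $e_1$, and the spheres in $L_y$ are $(t,u,t)$ with $u=ty+v$. Since $d\geq3$, the map $v\mapsto\nabla v(z)$ is onto $\CC^r$ for every $z\notin\CC e_1$. A sphere $(t,u,w)$ is tangent to $X$ at $az^d$, where $\|z\|^2=1$ and $a\neq0$, if and only if
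\begin{equation}\label{eq:eigen}
\nabla u(z)=d\,ta\,z\qquad\text{and}\qquad w=ta^2.
\end{equation}

We first compute $D(X)$. Let $(t,u,w)$ vary in a general pencil, and let $\Gamma$ be the conic $\sigma^2=tw$ that covers the pencil twice. Let $M\subset\PP^r$ be the quadric $\zeta^2=\|z\|^2$. With $\sigma=ta$, the conditions \eqref{eq:eigen} become the $r$ equations $\nabla u(z)=d\,\sigma\zeta^{d-2}z$ on $M\times\Gamma$. By varying the forms $u$ in the pencil, we can give the left hand side any value at any point. So the solutions are reduced and satisfy $\sigma\zeta\neq0$. Both $M$ and $\Gamma$ have degree two, so there are $4r(d-1)^{r-1}$ solutions. Each tangency arises twice, from $\pm z$. Hence
$$D(X)\,=\,2r(d-1)^{r-1}.$$
This matches the degree of the E-characteristic polynomial, or of its square for even $d$, recorded in \cite{So}.

We next find the curvatures. For $s\in L_y$ with $t\neq0$, and $x=az^d$ with $\|z\|^2=1$, we have
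$$\langle s,\hat x\rangle\,=\,t\bigl(a-u(z)/t\bigr)^2+\bigl(t^2-u(z)^2\bigr)/t.$$
So the type of contact at $y$ is that of the critical point $e_1$ of $u$ on the unit sphere. The quadratic and cubic terms of this function are arbitrary, since $d\geq3$. Its Hessian is $-d\,tI$ plus an arbitrary symmetric matrix of size $r-1$ determined by $v$. Hence there are $r-1$ distinct nonzero curvatures, and each gives an $A_2$ singularity. They are ordinary. By Lemma~\ref{lem:cone}, the weights add up to $3(r-1)+1$.

We now show that $\iota(X)=0$. Otherwise, by Lemma~\ref{lem:node}, there is a hypersurface of vectors $v$ for which the sphere $(1,y+v,1)$ has a contact point $p\neq\hat y$ orthogonal to $\hat y$. By \eqref{eq:scale} there are two cases. In the first, $p=(1,x,1)$, where $x=\pm z^d$, $\|z\|^2=1$, $x\cdot y=1$ and $z\notin\CC e_1$. These points depend on at most $r-2$ parameters, and each imposes $r$ independent conditions on $v$. In the second, $p=(0,z^d,0)$, where $\|z\|^2=z_1=0$. These points depend on $r-3$ parameters, and do not exist for $r=2$. The identity $\langle\xi p,s\rangle=0$ for $\xi\in\mathfrak{so}(r)$ says that $\nabla u(z)$ is orthogonal to $z^\perp$. This imposes $r-1$ independent conditions on $v$. In both cases $v$ lies in a set of codimension at least two, a contradiction. Theorem~\ref{thm:main} now gives $\delta(X)=2r(d-1)^{r-1}-3r+1$.

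It remains to compare $\cV_y$ with the real boundary. The only singular point of $X$ is the origin, and $\|u\|^2=\|u-y\|^2+1$ on $N_X(y)$. So the boundary lies in $\cV_y$, by Proposition~\ref{prop:real}. By \eqref{eq:scale}, second contact points lie in $X_1=\{\pm z^d:\|z\|^2=1\}$, and they differ from $\pm y$. Each such point imposes $r$ independent affine-linear conditions on $v$. Hence each irreducible component of $X_1$ gives an irreducible family of centers, of dimension at most $c-1$. The closures of these families cover $\cV_y$.

Each component of $X_1$ contains one of the points $x=\pm e_2^d$. The nearest points of $X$ to a real tensor $u$ are $u(z)z^d$, where $z$ maximizes $|u(z)|$ on the unit sphere. For $u=y+x$, which is the form $z_1^d\pm z_2^d$, these are exactly $y$ and $x$, and both are nondegenerate. Near this $u$, the cell is therefore defined by one analytic inequality between two local minima of the squared distance. The gradient of their difference along $N_X(y)$ is $\pm2e_2^d\neq0$. So the boundary contains a real manifold of dimension $c-1$ in the family belonging to $x$. This manifold is Zariski dense in that family. We conclude that $\partial_{\rm alg}\!\Vor_X(y)=\cV_y$.
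\end{proof}

This completes the proofs of the formulas in Section~\ref{s:3}. The last step above was specific to tensors. For an arbitrary variety, Theorem~\ref{thm:main} and Proposition~\ref{prop:real} list all candidates for the walls of a general Voronoi cell, but they do not decide which of them occur. Already for an ellipse, $\cV_y$ has one point on each axis, and only the point on the major axis bounds the cell.

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko: \emph{Singularities of Differentiable Maps, Volume I}, Birkh\"auser, 1985.

\bibitem{BW} M.~Brandt and M.~Weinstein: \emph{Voronoi cells in metric algebraic geometry of plane curves}, {\tt arXiv:1906.11337}.

\bibitem{BKS} P.~Breiding, K.~Kohn and B.~Sturmfels: \emph{Metric Algebraic Geometry}, Oberwolfach Seminars {\bf 53}, Birkh\"auser, 2024.

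\bibitem{Br} K.~Q.~Brown: \emph{Voronoi diagrams from convex hulls}, Inform. Process. Lett. {\bf 9} (1979) 223--228.

\bibitem{Ce} T.~Cecil: \emph{Lie Sphere Geometry}, second edition, Springer, 2008.

\bibitem{CRSW} D.~Cifuentes, K.~Ranestad, B.~Sturmfels and M.~Weinstein: \emph{Voronoi cells of varieties}, {\tt arXiv:1811.08395}.

\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~Thomas: \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. {\bf 16} (2016) 99--149.

\bibitem{Er} L.~Ernstr\"om: \emph{A Pl\"ucker formula for singular projective varieties}, Comm. Algebra {\bf 25} (1997) 2897--2901.

\bibitem{HW} E.~Horobe\c{t} and M.~Weinstein: \emph{Offset hypersurfaces and persistent homology of algebraic varieties}, {\tt arXiv:1803.07281}.

\bibitem{Kl} S.~Kleiman: \emph{A generalized Teissier--Pl\"ucker formula}, Contemp. Math. {\bf 162} (1994) 249--260.

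\bibitem{LT} L\^e D\~ung Tr\'ang and B.~Teissier: \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. {\bf 63} (1988) 540--578.

\bibitem{OS} G.~Ottaviani and L.~Sodomaco: \emph{The distance function from a real algebraic variety}, {\tt arXiv:1807.10390}.

\bibitem{So} L.~Sodomaco: \emph{The product of the eigenvalues of a symmetric tensor}, {\tt arXiv:1802.10173}.

\bibitem{Te} E.~Tevelev: \emph{Projectively dual varieties}, {\tt arXiv:math/0112028}.

\end{thebibliography}
\end{small}

\end{document}
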